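\documentclass{jltp}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Exponential growth of Kelvin waves in a counterflow of zero mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\runninghead{}{Exponential growth of Kelvin waves in a counterflow of zero mean}

\begin{document}

\maketitle

\begin{abstract}
An axial counterflow of zero mean amplifies Kelvin waves on an isolated
quantized vortex only transiently. We show that in a rotating vortex array it
causes exponential growth, whatever its frequency $\omega_0$, if the amplitude
is large enough. In the continuum model with prescribed normal fluid the
critical amplitude is exactly $(4\Omega\nu_s+\nu_s\omega_0^2/\alpha^2\Omega)^{1/2}$
for $\omega_0\le\sqrt2\,\alpha\Omega$, where $\Omega$ is the rotation rate,
$\nu_s$ the vortex tension parameter and $\alpha$ the friction coefficient. We
also find the high frequency asymptotics, and prove that no waveform is unstable
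if its root mean square value is below the steady threshold. The instability
persists when the normal fluid is free to respond.
\end{abstract}

\section{Introduction}

The Donnelly--Glaberson instability is the basic mechanism by which a flow of
normal fluid along quantized vortices feeds energy into Kelvin waves. It is
usually studied in a channel of helium~II which rotates about its axis at angular
velocity $\Omega$. The channel contains an array of vortices with spacing
$\ell=(\Gamma/2\Omega)^{1/2}$, where $\Gamma$ is the quantum of circulation, and
a heater or a transducer drives a counterflow $V$ along them.

The case of steady $V$ (the DC instability) is well understood. Glaberson, Johnson
and Ostermeier\cite{GJO} found the critical velocity $2(2\Omega\nu_s)^{1/2}$ for
waves which travel along the axis, and values down to half of this for oblique
waves. Here $\nu_s=(\Gamma/4\pi)\ln(\ell/a_0)$ and $a_0$ is the core radius.
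Later work included the motion of the normal fluid\cite{OG,Sidery} and the
nonlinear evolution.\cite{Tsubota} The onset has been detected with second
sound\cite{Swanson} and by direct visualization.\cite{Lorin}

Much less is known about time dependent $V$ (the AC instability), although vortex
arrays can now be observed under an oscillating heat flux.\cite{Peretti}
Barenghi, Tsubota, Mitani and Araki\cite{BTMA} solved the problem for an isolated
vortex, where stability is decided by the time average of $V$. For second sound,
$V=V_0\cos\omega_0t$, they found that every perturbation eventually decays,
however large $V_0$ is. For an alternating heater voltage,
$V=V_0\cos^2\omega_0t$, they recovered the DC condition with velocity $V_0/2$. We
know of no later theory which predicts an instability at zero mean. (The
parametric amplification discussed by Shivamoggi\cite{Shivamoggi} takes place
along the arc length of a filament in a steady flow.)

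This paper shows that both conclusions of Ref.~\cite{BTMA} change when the
interaction between the vortices is included. During each half cycle, waves of
one helicity grow and those of the other decay. On an isolated vortex the two
helicities are independent, so the next half cycle cancels the gain. In an oblique
wave of the array they are coupled, and part of the amplified wave is passed to
the helicity which is about to grow. A similar effect is known in population
dynamics, where migration between two habitats with out of phase growth rates can
sustain a population which would die out in each of them.\cite{Jansen,Katriel}
The equations of that problem are real and preserve positivity. Ours do not,
because Kelvin waves rotate.

Section 2 sets up the equations and recalls the DC instability. Section 3 gives
conditions for stability and for instability under an arbitrary waveform. Second
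sound is treated in Sections 4 and 5, the former containing the main result, the
exact threshold~(\ref{main}). Section 6 deals with the alternating heater and
Section 7 with the limits of the model.

\section{The DC instability}

We work in the rotating frame and move along the $z$ axis with the unperturbed
normal fluid. As in Ref.~\cite{BTMA}, the counterflow $V(t)\hat{\bf z}$ is
uniform in space. A point ${\bf s}$ on a vortex, with unit tangent ${\bf s}'$,
moves according to\cite{Schwarz}
\begin{equation}
\frac{d{\bf s}}{dt}={\bf v}_n+\alpha\,{\bf s}'\times{\bf w}-\beta\,{\bf w},
\qquad \beta=1-\alpha',
\label{schwarz}
\end{equation}
up to a tangential velocity. Here ${\bf w}$ is the part of
${\bf v}_n-{\bf v}_s-\nu_s{\bf s}'\times{\bf s}''$ perpendicular to ${\bf s}'$,
and $\alpha$, $\alpha'$ are the mutual friction coefficients. We assume
$\alpha>0$, $\beta>0$ and write $G=(\alpha^2+\beta^2)^{1/2}$. We use the
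continuum (Hall--Vinen--Bekarevich--Khalatnikov) model, in which ${\bf v}_s$ is
the incompressible flow due to the coarse grained vorticity.

Let the vortices have the small horizontal displacement
$\boldsymbol\xi(t)e^{i(px+kz)}$, with $k>0$. The vorticity changes by the curl of
$2\Omega\,\boldsymbol\xi\times\hat{\bf z}$, so ${\bf v}_s$ changes by the part of
this vector perpendicular to the wavevector. Adding the self-induced velocity, we
obtain the horizontal velocity $(b\xi_y,-a\xi_x)$, where
\begin{equation}
a=2\Omega+\nu_sk^2,\qquad b=\frac{2\Omega k^2}{k^2+p^2}+\nu_sk^2 .
\label{ab}
\end{equation}
If ${\bf u}$ is the perturbation of ${\bf v}_n$, the linearized form of
Eq.~(\ref{schwarz}) is
\begin{align}
\dot\xi_x&=u_x-\beta w_x-\alpha w_y, & w_x&=u_x-b\xi_y-ikV\xi_x,\label{linx}\\
\dot\xi_y&=u_y+\alpha w_x-\beta w_y, & w_y&=u_y+a\xi_x-ikV\xi_y.\label{liny}
\end{align}
Unless stated otherwise the normal fluid is prescribed, ${\bf u}=0$, as in
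Refs.~\cite{GJO,BTMA}. Put
\[
m=\frac{a+b}{2},\qquad d=\frac{a-b}{2}=\frac{\Omega p^2}{k^2+p^2}\le\Omega .
\]
The helical amplitudes $\xi_\pm=\xi_x\pm i\xi_y$ then obey
\[
\dot\xi_\pm=-(\alpha\pm i\beta)\left[(m\mp kV)\xi_\pm+d\,\xi_\mp\right].
\]
We remove the common phase $\exp(i\beta k\int V dt)$ and multiply $\xi_-$ by the
constant phase $-(\alpha+i\beta)/G$. The resulting two component vector $A$
satisfies
\begin{equation}
\frac{dA}{dt}=\left[-\alpha m+(\alpha kV-i\beta m)\Sigma_3+Gd\,\Sigma_1\right]A,
\label{master}
\end{equation}
where $\Sigma_1,\Sigma_2,\Sigma_3$ are the Pauli matrices. For $\Omega=0$ the
modulus of the first component obeys the amplitude equation of
Ref.~\cite{BTMA}. The growth rate $\sigma$ of a wave is the largest value of
$\limsup t^{-1}\ln|A(t)|$ over all solutions.

For constant $V$ we have
$\sigma=-\alpha m+{\rm Re}\,[(\alpha kV-i\beta m)^2+G^2d^2]^{1/2}$, which is
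positive when $k^2V^2>ab$. This is the known DC condition.\cite{GJO} We define
\begin{equation}
U^2=2\Omega\nu_s,\qquad
U_p^2=\lim_{k\to0}\frac{ab}{k^2}=2\Omega\left(\nu_s+\frac{2\Omega}{p^2}\right).
\end{equation}
In terms of $N=\nu_sk^2/2\Omega$, $\Pi=\nu_sp^2/2\Omega$ and
\[
r=\frac m\Omega=1+2N+\frac{N}{N+\Pi}>1,
\]
direct calculation gives
\begin{align}
\frac{ab}{k^2U^2}&=(1+N)\left(1+\frac1{N+\Pi}\right)\ge\frac{r+2}{3},
\label{ineq1}\\
\frac{ab}{k^2U_p^2}&=\frac{r+2}{3}
+\frac{N(\Pi-2)(N+\Pi+2)}{3(\Pi+1)(N+\Pi)} .
\label{ineq2}
\end{align}
Thus $U_p$ is the DC threshold at any fixed $p$ with $\nu_sp^2\ge4\Omega$, and
$U$ is the DC threshold when all $p$ are allowed.

\section{The AC instability: arbitrary waveform}

Our stability proofs use the standard fact\cite{Coppel} that, if $\dot B=L(t)B$,
then $d\ln|B|/dt$ does not exceed the largest eigenvalue of the Hermitian part of
$L$. The task is to find variables in which this estimate is sharp. Let
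\begin{equation}
\tau=\alpha mt,\quad v=\frac{kV}{\sqrt{ab}},\quad
q=\frac{\beta\sqrt{ab}}{\alpha m},\quad
c=\frac{d/m}{\sqrt{1+q^2}},\quad s=\sqrt{1-c^2}>0 .
\label{defs}
\end{equation}
Equation~(\ref{master}) reads $dA/d\tau=(-1+M_0+vM_1)A$ with
\[
M_0=-\frac{i\beta}{\alpha}\Sigma_3+\frac{Gd}{\alpha m}\Sigma_1,\qquad
M_1=\frac{\sqrt{ab}}{m}\Sigma_3 .
\]
Since $ab=m^2-d^2$, these matrices satisfy
\[
M_1^2=1-\frac{d^2}{m^2},\qquad M_0M_1+M_1M_0=-2iq,\qquad
M_0^2=\frac{d^2}{m^2}-q^2 .
\]
The traceless matrices $M_0'=c\Sigma_3-iqs\Sigma_1$ and
$M_1'=s\Sigma_1-iqc\Sigma_3$ satisfy the same three relations. By the first,
there is a basis in which $M_1'$ equals $M_1$. By the other two, in that basis
$M_0'$ has the same diagonal as $M_0$ and the same product of off-diagonal
elements. If $d>0$ this product is not zero, and rescaling one basis vector makes
$M_0'$ equal to $M_0$. If $d=0$ it is enough to exchange $\Sigma_1$ and
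$\Sigma_3$. A constant change of basis $A\to B$, independent of $V$, therefore
gives
\begin{equation}
\frac{dB}{d\tau}=\left[-1+c(1-iqv)\Sigma_3+s(v-iq)\Sigma_1\right]B .
\label{normal}
\end{equation}

The Hermitian part of this matrix has largest eigenvalue
$-1+(c^2+s^2v^2)^{1/2}$. Let $\langle\cdot\rangle$ denote the long time average
(its upper limit, if the limit does not exist). The square root is concave, so
\begin{equation}
\sigma\le\alpha m\left[\left(c^2+s^2\frac{k^2\langle V^2\rangle}{ab}
\right)^{1/2}-1\right].
\label{rms}
\end{equation}
Hence \emph{a wave decays whenever the root mean square counterflow is below its
DC threshold, that is $k^2\langle V^2\rangle<ab$. All waves decay if
$\langle V^2\rangle\le U^2$.} The waveform need not be periodic, and its peaks
may be arbitrarily high.

We now show that the root mean square cannot be replaced by the mean. In this
calculation we let the normal fluid move. It is incompressible, has kinematic
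viscosity $\nu_n>0$, and feels the friction force
$-2\Omega R(\alpha{\bf w}-\alpha'\hat{\bf z}\times{\bf w})$ per unit mass, where
$R=\rho_s/\rho_n$ is the ratio of the two densities. With $K^2=k^2+p^2$ and
${\bf u}=(ku_*/K,\,u_y,\,-pu_*/K)$, elimination of the pressure gives
\begin{align}
\dot u_y&=-\nu_nK^2u_y-2\Omega u_x-2\Omega R(\alpha w_y-\alpha'w_x),
\label{uy}\\
\dot u_*&=-\nu_nK^2u_*+\frac{2\Omega k}{K}\left[u_y-R(\alpha w_x+\alpha'w_y)\right].
\label{ustar}
\end{align}
The prescribed normal fluid is recovered by setting $R=0$.

Let $V=\sum_j\hat V_je^{ij\omega_0t}$ be bounded and periodic. We fix $p>0$ and
expand in $k$, as is done in the theory of eddy viscosity.\cite{Dubrulle} Put
$\gamma=2\alpha\Omega$ and $D=\nu_np^2$. At $k=0$ the system (\ref{linx}),
(\ref{liny}), (\ref{uy}), (\ref{ustar}) has constant coefficients. The variable
$u_*$ decays, and so does the pair $(\xi_x,u_y)$, whose matrix has trace
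$-\gamma-D-R\gamma$ and determinant $\gamma D$. The remaining solution is a
constant $\xi_y$.

The Floquet multiplier $1$ is therefore simple, and continues analytically to
small $k$. The corresponding solution is $e^{\tilde\sigma t}$ times a periodic
function, with $\tilde\sigma=O(k)$. In its periodic part $\xi_y=1+O(k)$, while
$\xi_x$, $u_y$ and $u_*$ are $O(k)$. Equation~(\ref{ustar}) then gives
$u_*=O(k^2)$, so $u_x=O(k^3)$ and $w_x=O(k^2)$.

Averaging Eqs.~(\ref{linx}), (\ref{uy}) and (\ref{liny}) over a period shows in
turn that $\langle w_y\rangle$, $\langle u_y\rangle$ and $\tilde\sigma$ are
$O(k^2)$. With errors $O(k^3)$, the same three averages then give
\begin{equation}
\alpha\langle w_y\rangle=-\beta\langle w_x\rangle,\quad
D\langle u_y\rangle=2\Omega R\langle w_x\rangle,\quad
\tilde\sigma=\left(\frac{G^2}{\alpha}+\frac{2\Omega R}{D}\right)
\langle w_x\rangle,
\end{equation}
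where $\langle w_x\rangle=-k^2U_p^2/2\Omega-ik\langle V\xi_x\rangle$. We need
$\xi_x$ only to first order, at which
\[
\dot\xi_x=-\alpha w_y,\qquad \dot u_y+Du_y=-R\gamma w_y,\qquad
w_y=u_y+2\Omega\xi_x-ikV .
\]
The $j$th harmonic of $\xi_x$ is thus $ik\hat V_j/[2\Omega Z(j\omega_0)]$, with
\begin{equation}
Z(\omega)=1+\frac{i\omega}{\gamma}+\frac{i\omega R}{D+i\omega}.
\end{equation}
The growth rate of long waves is therefore
\begin{equation}
\sigma=\frac{k^2}{2\Omega}\left(\frac{G^2}{\alpha}+\frac{2\Omega R}{D}\right)
\Bigl[\sum_j|\hat V_j|^2\,{\rm Re}\,\frac1{Z(j\omega_0)}-U_p^2\Bigr]+O(k^3).
\label{long}
\end{equation}

Since ${\rm Re}\,Z\ge1$, every harmonic makes a positive contribution. It follows
that \emph{every periodic counterflow, including one of zero mean, causes
exponential growth when its amplitude is large enough, whether or not the normal
fluid is free to move.} For $R=0$ the condition for long waves to grow is
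\begin{equation}
\sum_j\frac{|\hat V_j|^2}{1+(j\omega_0/2\alpha\Omega)^2}>U_p^2 .
\label{suff}
\end{equation}
As $\omega_0\to0$ the sum tends to $\langle V^2\rangle$. Comparing with
Eq.~(\ref{rms}), we see that for every fixed waveform the critical root mean
square velocity tends to $U$ in this limit.

\section{The AC instability: second sound at low frequency}

Condition~(\ref{suff}) leaves open the possibility that shorter waves become
unstable first. We now exclude this over a finite range of frequencies. With
Section 6 in mind we include a mean flow, and take
\begin{equation}
V=\bar V+V_0\cos\omega_0t,\qquad
\varpi=\frac{\omega_0}{2\alpha\Omega},\qquad \varpi^2\le\frac12 .
\label{drive}
\end{equation}
Suppose that $\nu_sp^2\ge4\Omega$ and that (\ref{suff}) fails, so that
\begin{equation}
\bar V^2+\frac{V_0^2}{2(1+\varpi^2)}\le U_p^2 .
\label{stable}
\end{equation}
Write $v=\bar v+v_0\cos\omega_0t$, and define
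\[
\eta=\frac{v_0^2}{2(1+\varpi^2)},\qquad \lambda=\bar v^2+\eta,\qquad
Y=\frac{\varpi^2}{1+\varpi^2}\le\frac13 .
\]
Equations (\ref{ineq2}) and (\ref{stable}) give
\begin{equation}
\eta\le\lambda\le\frac{3}{r+2}<1 .
\label{lambda}
\end{equation}
If $r>5/2$ then $\langle v^2\rangle\le3\lambda/2<1$, and the wave decays by
Eq.~(\ref{rms}). We may therefore assume $1<r\le5/2$.

In Eq.~(\ref{normal}) we make the periodic substitution
\begin{equation}
B=e^{\chi\Sigma_1/2}C,\qquad \chi=\chi_0\sin\omega_0t,\qquad
\chi_0=\frac{rsv_0\varpi}{1+\varpi^2}.
\end{equation}
This replaces $\Sigma_3$ by $\Sigma_3\cosh\chi+i\Sigma_2\sinh\chi$ and adds the
term $-\frac12(d\chi/d\tau)\Sigma_1$. The largest eigenvalue of the new Hermitian
part is $H-1$, where
\begin{equation}
H^2=c^2+c^2(1+q^2v^2)\sinh^2\chi
+\left(sv-\frac12\frac{d\chi}{d\tau}\right)^2 .
\label{H}
\end{equation}
Hence $\sigma\le\alpha m(\langle H^2\rangle^{1/2}-1)$, and it suffices to prove
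that $\langle H^2\rangle<1$.

Since $\frac12d\chi/d\tau=sv_0Y\cos\omega_0t$, the last term of Eq.~(\ref{H})
has average $s^2(\lambda-Y\eta)$. To bound the middle term we note that
\begin{equation}
\chi_0^2=2Y\eta r^2s^2\le\frac{2r^2}{r+2}\le\frac{25}{9}.
\end{equation}
The function $(\sinh^2\chi-\chi^2)/\chi^4$ increases with $|\chi|$ and is less
than $0.49$ at $\chi=5/3$, so $\sinh^2\chi\le\chi^2+\chi^4/2$. Put $f=r^2c^2$. By
Eq.~(\ref{defs}), $f(1+q^2)=d^2/\Omega^2\le1$, so $f\le1$ and $fq^2\le1-f$. The
average of the middle term is therefore at most
\[
\frac1{r^2}\left\langle\left[f+(1-f)v^2\right]
\left(\chi^2+\tfrac12\chi^4\right)\right\rangle=s^2Y\eta W,
\]
where
\[
W=f\left(1+\frac{3\chi_0^2}{8}\right)+(1-f)\left[\bar v^2+\frac{v_0^2}{4}
+\frac{3\chi_0^2}{8}\left(\bar v^2+\frac{v_0^2}{6}\right)\right].
\]
Now $v_0^2\le3\eta$ and $\bar v^2\le1-\eta$. Hence
$\bar v^2+v_0^2/4\le1-\eta/4$ and $\bar v^2+v_0^2/6\le1$. Also $r^2s^2=r^2-f$,
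so $3\chi_0^2/8\le\eta(r^2-f)/4$. These inequalities give
\[
W\le1-\frac{\eta(1-f)}{4}+\frac{\eta(r^2-f)}{4}=1+\frac{\eta(r^2-1)}{4}.
\]
Collecting the terms and using Eq.~(\ref{lambda}), we obtain
\begin{equation}
\frac{\langle H^2\rangle-1}{s^2}\le\lambda-1+\frac{\lambda^2(r^2-1)}{12}
\le-\frac{(r-1)(r+5)}{4(r+2)^2}<0 ,
\end{equation}
as required.

Together with (\ref{suff}), this proves that \emph{for the drive (\ref{drive})
and any $p$ with $\nu_sp^2\ge4\Omega$, waves of all axial wavenumbers decay if
(\ref{stable}) holds, and some grow exponentially if it does not.}

The restriction on $p$ was used only to obtain Eq.~(\ref{lambda}). If $U_p$ is
replaced by $U$ in (\ref{stable}), then Eq.~(\ref{lambda}) follows from
Eq.~(\ref{ineq1}) for every $p$. Conversely, if the left side of (\ref{stable})
exceeds $U^2$, then (\ref{suff}) holds for large $p$. Let $V_c$ be the infimum of
the amplitudes $V_0$ at which some wave grows. \emph{For second sound,
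$\bar V=0$, the critical amplitude is exactly}
\begin{equation}
V_c=2\sqrt{\Omega\nu_s}\,
\left(1+\frac{\omega_0^2}{4\alpha^2\Omega^2}\right)^{1/2},
\qquad \omega_0\le\sqrt2\,\alpha\Omega .
\label{main}
\end{equation}
It does not depend on $\alpha'$, and $\alpha$ need not be small. At higher
frequencies $V_c$ lies between $2\sqrt{\Omega\nu_s}$ and the expression
(\ref{main}), by Section 3.

Like the DC value $U$, the value (\ref{main}) is approached at large $p$. At
fixed $p$ it must be multiplied by $U_p/U$. Take for example
$\Omega=1~{\rm rad/s}$, $\nu_s=1.2\times10^{-3}~{\rm cm^2/s}$ and
$\nu_sp^2=4\Omega$, which is a transverse wavelength of about $5\ell$. The
threshold then rises from $0.085$ to $0.104~{\rm cm/s}$ over the range of
Eq.~(\ref{main}).

\section{The AC instability: second sound at large amplitude and high frequency}

We keep $V=V_0\cos\omega_0t$ and consider waves which need not be long. Put
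\[
\theta=\omega_0t,\quad X=\frac{2\alpha kV_0}{\omega_0},\quad
n=\frac{2\beta m}{\omega_0},\quad \epsilon=\frac{Gd}{\omega_0},\quad
\Phi(\theta)=X\sin\theta-in\theta .
\]
The vector $e^{\alpha mt}A$ evolves in $\theta$ with the matrix
$\frac12\Phi'\Sigma_3+\epsilon\Sigma_1$. Its propagator over one period has unit
determinant. If the propagator has trace $\Delta$ and spectral radius $\mu$, then
\begin{equation}
e^{2\pi\sigma/\omega_0}=\mu\,e^{-\pi\alpha n/\beta},\qquad
|\Delta|-1\le\mu\le|\Delta|+1 .
\label{mult}
\end{equation}

We expand the propagator in powers of $\epsilon$. Each factor $\Sigma_1$ reverses
the helicity, so $\Delta=\sum_j\epsilon^{2j}\Delta_j$, where $\Delta_j$ is the
integral of
\begin{equation}
\exp\left(\frac12\int_0^{2\pi}\varsigma\,\Phi'\,d\theta\right)
\label{weight}
\end{equation}
over all periodic functions $\varsigma(\theta)=\pm1$ with $2j$ jumps, the
variables of integration being the positions of the jumps. Clearly
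$\Delta_0=2\cos\pi n$. For $j=1$, let $\varsigma=1$ on the interval from $\theta$
to $\theta+\varphi$. Then
\begin{align}
\Delta_1&=\int_0^{2\pi}\!\!\int_0^{2\pi}
e^{\Phi(\theta+\varphi)-\Phi(\theta)+i\pi n}\,d\theta\,d\varphi\nonumber\\
&=8\pi\int_0^{\pi/2}I_0(2X\cos\zeta)\cos2n\zeta\,d\zeta
=4\pi^2I_n(X)I_{-n}(X),
\label{bessel}
\end{align}
where $\varphi=\pi-2\zeta$, and the last step is Neumann's integral for a product
of modified Bessel functions.\cite{DLMF}

First let $V_0\to\infty$ for a fixed wave with $d>0$ and a fixed frequency. The
modulus of (\ref{weight}) is $\exp(2X-X\int|\cos\theta|d\theta)$, with the
integral taken over the set where $\varsigma\cos\theta<0$. This set determines
$\varsigma$. It consists of $j+1$ arcs, whose ends are the $2j$ jumps and the two
instants $\theta=\pm\pi/2$ at which the flow reverses. Integration over an arc
with one end at a given reversal, and over an arc with two free ends, gives
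respectively
\[
P=2\int_0^\pi e^{-X(1-\cos\varphi)}d\varphi,\qquad
Q=2\int_0^\pi\!\!\int_0^{\varphi'}
e^{-X(\cos\varphi-\cos\varphi')}d\varphi\,d\varphi' .
\]
An arc which joins the two reversals gives the factor $e^{-2X}$. Dropping the
condition that the arcs are disjoint, we find
\[
|\Delta_j|\le e^{2X}P^2\frac{Q^{j-1}}{(j-1)!}+\frac{2Q^j}{j!}.
\]
As $X\to\infty$ we have $P=O(X^{-1/2})$, and $Q\to0$ by dominated convergence.
The terms with $j\ge2$ therefore sum to $o(e^{2X}/X)$, whereas
$\Delta_1\sim2\pi e^{2X}/X$. Equation~(\ref{mult}) gives
\begin{equation}
\sigma=\frac2\pi\alpha kV_0-\alpha m
-\frac{\omega_0}{2\pi}\ln\frac{\alpha kV_0\omega_0}{\pi G^2d^2}+o(1).
\label{large}
\end{equation}
Thus \emph{every oblique wave is unstable at every frequency when $V_0$ is large
enough.} The leading term is $\alpha k\langle|V|\rangle$, so the wave grows as if
the counterflow had been rectified. The coupling $d$ enters only through a
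logarithm.

Next we find $V_c$ as $\Lambda=\ln(\omega_0/\Omega)\to\infty$, with $\alpha$ and
$\beta$ fixed. In this limit $\epsilon\le Ge^{-\Lambda}$ for all waves. The
integrals $\Delta_j$ oscillate, so we deform the path into complex time, as in
the theory of nonadiabatic transitions.\cite{Dykhne} The coefficients of the
equation are entire, so $\Delta$ can be computed along
$\theta=\varphi-ih_1\sin\varphi$, $0\le\varphi\le2\pi$. On this path
\[
{\rm Re}\,\Phi=\sin\varphi\,[X\cosh(h_1\sin\varphi)-nh_1].
\]
If $0\le h_1\le\min(1,X/n)$, this is an increasing function of $\sin\varphi$. Its
total variation is then $4F$, where $F=X\cosh h_1-nh_1$, and (\ref{weight}) has
modulus at most $e^{2F}$. The path has length less than $9$, so
\begin{equation}
|\Delta_j|\le2e^{2F}\,9^{2j}/(2j)! \,.
\label{dj}
\end{equation}

Let $h$ be the positive root of
\begin{equation}
\coth h=2h+\frac{\pi\alpha}{\beta},\qquad\hbox{and let}\qquad
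V_*^2=\frac{2\beta\nu_s\omega_0\Lambda}{\alpha^2\sinh2h}.
\label{h}
\end{equation}
We have $h<0.78$, and so $h\sinh h<1$. Choose $h_1=\min(h,X/n)$ and put
$E=F-\pi\alpha n/2\beta$. If $h_1=h$, then
\[
E=X\cosh h-\frac n2\coth h\le\frac{X^2}{4n}\sinh2h
\]
by the inequality of the arithmetic and geometric means. If $h_1=X/n$, then
$E\le X(\cosh h_1-1)\le\frac12Xh_1\sinh h_1$, and the same bound holds. Since
$m\ge\nu_sk^2$, in both cases $E\le\Lambda V_0^2/V_*^2$. Equations (\ref{mult})
and (\ref{dj}) now give, uniformly in $k$ and $p$,
\begin{equation}
e^{2\pi\sigma/\omega_0}\le3e^{-\pi\alpha n/\beta}
+O\left(e^{-2\Lambda(1-V_0^2/V_*^2)}\right).
\end{equation}
Fix $0<\delta<1$ and let $V_0\le(1-\delta)V_*$. For large $\Lambda$, all waves
with $\pi\alpha n/\beta\ge2$ then decay.

The remaining waves have $\nu_sk^2<\omega_0/\pi\alpha$, hence
$X=O(\Lambda^{1/2})$. For these we substitute
$A=\exp(\frac12X\sin\theta\,\Sigma_3)\exp(\frac12\psi\Sigma_2)\,C$ in
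Eq.~(\ref{master}), with $\psi$ constant. The Hermitian part becomes
\[
-\alpha m+\left[Gd\cosh(X\sin\theta)\cosh\psi-\beta m\sinh\psi\right]\Sigma_1,
\]
so that
\[
\sigma\le-\alpha m+|Gd\cosh\psi-\beta m\sinh\psi|+Gd\cosh\psi\,[I_0(X)-1].
\]
We increase $\psi$ from zero until either the expression inside the modulus
vanishes or $\sinh\psi=\beta/\alpha$. In the second case the modulus equals
$\alpha m-G^2b/\alpha$. In both cases $\cosh\psi\le G/\alpha$, and
\begin{equation}
\sigma\le-\alpha b+\frac{G^2d}{\alpha}[I_0(X)-1]
\le-\alpha\nu_sk^2\left[1-\frac{G^2\Omega V_0^2}{\nu_s\omega_0^2}e^X\right].
\end{equation}
Here we used $b\ge\nu_sk^2$, $d\le\Omega$ and $I_0(X)-1\le X^2e^X/4$. The last
term in the bracket is $O(\Lambda e^{X-\Lambda})$, which tends to zero. These
waves therefore decay as well.

Finally let $V_0=(1+\delta)V_*$ and fix any ratio $p/k>0$, so that $\epsilon$ is
a constant multiple of $e^{-\Lambda}$. Choose for $k$ the larger root of the
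quadratic equation $n=X\sinh h$. Then $k\sim\alpha V_0\sinh h/\beta\nu_s$,
$h_1=h$, and
\[
E=\tfrac12X\cosh h\sim(1+\delta)^2\Lambda .
\]
At fixed $n/X$ and large $n$, Debye's expansions\cite{DLMF} give
$I_n(X)\sim e^F(2\pi X\cosh h)^{-1/2}$ and
$I_{-n}(X)-I_n(X)=(2/\pi)\sin(\pi n)K_n(X)=O(e^{-F})$. By Eq.~(\ref{dj}) the
terms of $\Delta$ with $j\ge2$ are $O(\epsilon^4e^{2F})$, which is negligible
because $\epsilon^2X\to0$. Equations (\ref{mult}) and (\ref{bessel}) yield
\[
e^{2\pi\sigma/\omega_0}\sim\frac{2\pi\epsilon^2e^{2E}}{X\cosh h}\to\infty ,
\]
so this wave grows. Since $\delta$ is arbitrary, \emph{the critical amplitude at
high frequency is}
\begin{equation}
V_c\sim\frac1\alpha\left[\frac{2\beta}{\sinh2h}\,\nu_s\omega_0
\ln\frac{\omega_0}{\Omega}\right]^{1/2},\qquad
\frac{\omega_0}{\Omega}\to\infty .
\label{high}
\end{equation}
For weak friction $h\approx0.772$ and $(2\beta/\sinh2h)^{1/2}\approx0.95$. The
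result grows more slowly with $\omega_0$ than the expression (\ref{main}), so
some restriction on the frequency in Eq.~(\ref{main}) is necessary.

\section{The AC instability: oscillating counterflow}

A heater driven by an alternating voltage produces
\[
V=V_0\cos^2\omega_0t=\frac{V_0}{2}+\frac{V_0}{2}\cos2\omega_0t .
\]
This has the form (\ref{drive}), with mean $V_0/2$, amplitude $V_0/2$ and
frequency $2\omega_0$. Section 4 therefore gives the exact threshold
\begin{equation}
V_c^2=16\,\Omega\nu_s\,
\frac{\alpha^2\Omega^2+\omega_0^2}{3\alpha^2\Omega^2+2\omega_0^2},
\qquad \omega_0\le\frac{\alpha\Omega}{\sqrt2}.
\label{heater}
\end{equation}
At higher frequencies this expression is an upper bound for $V_c^2$, by
(\ref{suff}), and $16\Omega\nu_s/3$ is a lower bound, by Eq.~(\ref{rms}).

If only the mean flow mattered, as it does for an isolated vortex, the threshold
of the array would be $V_c^2=4U^2=8\Omega\nu_s$. The true threshold is strictly
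smaller at every frequency. The ratio of the two critical velocities tends to
$\sqrt{2/3}$ as $\omega_0\to0$.

\section{Conclusion}

A counterflow of zero mean can make a vortex array exponentially unstable,
because the interaction between the vortices couples Kelvin waves of opposite
helicity. The critical amplitude is given exactly by Eqs.~(\ref{main}) and
(\ref{heater}) over a finite range of frequencies, and for second sound by
Eq.~(\ref{high}) at high frequency. At intermediate frequencies we have only
upper and lower bounds. For a slow drive of any shape, the quantity to compare
with the DC threshold is the root mean square velocity.

These are results of linear theory for an unbounded array. The proofs of
stability assume a prescribed normal fluid. When the normal fluid moves we have
obtained only the sufficient condition for instability contained in
Eq.~(\ref{long}).

The continuum model has limits at both ends of the spectrum. The long waves which
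set the threshold (\ref{main}) are restricted by the length of the channel. They
are also affected by the shear rigidity of the lattice, which adds
$\Gamma p^2/16\pi$ to $b$,\cite{Sonin} so the threshold in a real channel may be
higher. However, Eqs.~(\ref{rms}) and (\ref{large}) hold for any fixed $k$ and
any $a>b>0$. Neither the root mean square criterion nor the existence of the
instability depends on these idealizations.

The waves which set the threshold (\ref{high}) are shorter than $\ell$, so that
law should not be applied to a perfect discrete lattice. It does have a meaning
at these scales. At fixed $p/k$, Eq.~(\ref{master}) is also the local induction
equation of one filament at the centre of a steady flow with elliptical
streamlines. It then describes a vortex which is strained by a wall or by
unevenly placed neighbours, and the proof of Eq.~(\ref{high}) is unchanged.

The low frequency instability requires velocities of the order of a millimetre
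per second. It could be sought in the rotating cryostats which are now used to
visualize the array,\cite{Lorin,Peretti} where it would appear as a disturbance
which is elongated along the axis and grows from one cycle to the next.

\end{document}
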